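# Short Refutations for Equivalence of Deterministic One-Counter Automata with Binary Updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider language equivalence of deterministic one-counter automata whose counter updates are written in binary. For unary updates, Böhm, Göller, and Jančar proved the problem NL-complete. Their theorem puts the binary version in PSPACE, while emptiness makes it coNP-hard. We close this gap: equivalence is coNP-complete, even with ε-transitions. The same holds for regularity.

Our certificates of inequivalence are refutations in a proof system with four rules. We show that any long stretch of a shortest distinguishing word that avoids zero either can be compressed or yields a different short derivation. Exponentially many visits to zero are then handled by a variant of Euclid's algorithm.

## 1 Introduction

The way numbers are written can determine how hard a verification problem is. One-counter automata illustrate this well. When each step changes the counter by at most one, reachability is NL-complete and bisimilarity is PSPACE-complete [5]. When updates are arbitrary integers in binary, reachability becomes NP-complete [9] and bisimilarity becomes EXPSPACE-complete [13]. Thus bisimilarity pays the full price of expanding updates into unit steps, whereas reachability admits a better algorithm.

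One of the oldest questions about this model is language equivalence of *deterministic* one-counter automata (DOCA). Valiant and Paterson proved it decidable in 1975 [14], and Böhm, Göller, and Jančar proved it NL-complete in 2013 [4]. Both results concern unary updates. For binary updates, expansion gives a PSPACE algorithm, and emptiness is already coNP-hard [9]. To our knowledge, neither bound has been improved.

There is a reason to expect PSPACE-hardness. Two automata reading the same word form a machine with two counters. If their counters hold $x$ and $B-x$, then together they enforce $0\le x\le B$, and reachability under such a bound is PSPACE-complete [7]. With zero tests, language inclusion is even undecidable (see [3]). A certificate for inequivalence therefore cannot be expected to describe an arbitrary joint run. We show that it does not have to.

**Theorem 1.1.** *Equivalence and regularity of DOCA with binary updates and ε-transitions are coNP-complete. Any two inequivalent DOCA are distinguished by a word that has a polynomial-size expression built from concatenation and powers with binary exponents.*

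**Our contributions.** The lower bounds are routine. The upper bounds rest on three ingredients.

1. We certify inequivalence by deriving a contradiction from the assumption of equivalence. Transitivity lets such a derivation combine information from different runs.
2. We prove a dichotomy for joint runs that avoid zero. Either the endpoint can be reached by a compressed word, or a short derivation yields a contradiction or removes one of the counters. In particular, when the counters move in opposite directions, overshooting zero exposes a difference between the two languages.
3. We reduce the remaining problem to comparing configurations $(q,0)$ and $(q,D)$. The numbers $D$ evolve as in the subtractive Euclidean algorithm, which we accelerate.

## 2 Related Work

**Equivalence.** Böhm and Göller [3] proved that equivalence and regularity are NL-complete for unary DOCA without ε-transitions. Hofman and Totzke [10] placed trace inclusion in a deterministic one-counter net in NL, allowing binary initial values but unary updates.

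From [4] we use the polynomial bound on shortest distinguishing words. This is the only external theorem we need. We also take from that paper the replacement of ε-cycles by resets and the use of equivalence levels, and our limit configurations are its "special-mode" configurations. Linear relations between the two counters are central there too. Closing a set of assumed equivalences under steps and transitivity goes back to Hopcroft and Karp [11]. The grouping of subtractions in Section 7 resembles Zorich's acceleration of Rauzy induction [15].

**Binary updates.** Model checking [8], reachability games [12], simulation [13], and universality [1] have all been studied with binary updates. Section 4 adapts the flow and lifting arguments of Haase, Kreutzer, Ouaknine, and Worrell [9]. In cutting a run at the first and last visit to each state, we follow the treatment of pessimistic runs by Chistikov, Leroux, Sinclair-Banks, and Waldburger [6]. Our tracks (Section 6.3) classify configurations by the place where an iterated cycle meets a test, as do the bounded chains of [2, 6].

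## 3 DOCA with Binary Updates

A *DOCA* is a tuple $(Q,\Sigma,\delta,F)$, where $F\subseteq Q$ and $\delta$ is a partial map from $Q\times(\Sigma\cup\{\varepsilon\})\times\{0,1\}$ to $Q\times\mathbb Z$. If $\delta(q,\varepsilon,i)$ is defined, then $\delta(q,a,i)$ is undefined for all $a\in\Sigma$.

**Configurations and languages.** A configuration is a pair $(q,x)\in Q\times\mathbb N$. It has an $a$-step to $(q',x+z)$ if $\delta(q,a,\operatorname{sgn}x)=(q',z)$ and $x+z\ge0$. The language $L(c)$ consists of the labels of runs from $c$ that end in a state of $F$. Taking a disjoint union of two automata, we arrive at the following problem.

> **Equivalence**
>
> *Input:* A DOCA and configurations $c_0,d_0$, with all numbers in binary.
>
> *Output:* Does $L(c_0)=L(d_0)$ hold?

The *regularity* problem asks whether $L(c_0)$ is regular.

Let $n$ be the input size. *Few* means at most $\mathrm{poly}(n)$. A number is *moderate* if it has $\mathrm{poly}(n)$ bits. A configuration is moderate if its counter is, and a word or path is moderate if its length is. The polynomials in the conclusion of a lemma depend only on those in its hypotheses.

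**Normal form.** A *normal automaton* has a period $\Pi\ge1$ and two distinguished configurations $\bot,\top$ with counter $0$. Each letter acts as a total function $c\mapsto c\cdot a$. The configurations $(q,0)\cdot a$ are listed explicitly, with $\bot\cdot a=\top\cdot a=\bot$. For each $q$ and $a$, one of the following rules governs all $x>0$.

- An *update*: $(q,x)\cdot a=(q',x+z)$ if $x+z\ge0$. Otherwise the update is *blocked*, and the result is $\bot$.
- A *reset*: $(q,x)\cdot a=(r(x),0)$, where the state $r(x)$ is computable in polynomial time and depends only on $x\bmod\Pi$.

Here $L(c)=\{w: c\cdot w=\top\}$.

**Lemma 3.1.** *From a DOCA one can compute in polynomial time a normal automaton in which each original configuration $c$ accepts $h(L(c){\dashv})$. Here $\dashv$ and $\#$ are fresh letters, and $h(a)=a\#^{|Q|+1}$ for $a\in\Sigma\cup\{\dashv\}$.*

The proof is in Appendix A. Since $h$ is an injective morphism, the answers to both problems are preserved.

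> From now on we work with a normal automaton, whose state set we again call $Q$. We fix a moderate $M\ge1$ bounding the absolute values of updates, the counters of the configurations $(q,0)\cdot a$, and the input counters.

**Limit configurations.** We add configurations $(q,[x])$ with $[x]\in\mathbb Z/\Pi\mathbb Z$, which represent an infinitely large counter. An update sends $(q,[x])$ to $(q',[x+z])$, and a reset sends it to $(r(x),0)$. The original configurations are called *ordinary*, and each of them is *zero* or *positive* according to its counter.

For $c=(q,x)$, write $c+D=(q,x+D)$ and $\hat c=(q,[x])$. The runs from $c$ and $\hat c$ use the same rules while the counter is positive, and they merge at a reset. Hence
$$c \text{ and } \hat c \text{ agree on every word } u \text{ with } M|u|<x. \tag{1}$$

A step is *plain* if neither its source nor its target is a zero configuration. Such a step is an unblocked update. If a word has a plain run from a positive configuration $c$ to $d$, then it also has plain runs from $\hat c$ to $\hat d$ and from $c+D$ to $d+D$, for every $D\ge0$.

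**Levels.** A configuration is *live* if its language is nonempty, and *dead* otherwise. Write $c\equiv d$ if $L(c)=L(d)$. A *witness* for $(c,d)$ is a word in exactly one of the two languages. The *level* $\operatorname{lev}(c,d)$ is the length of a shortest witness, or $\infty$ if there is none.

The level is $0$ when exactly one component is $\top$. Each letter of a shortest witness lowers the level by one. Moreover,
$$\operatorname{lev}(d,e)\ge\min\{\operatorname{lev}(c,d),\operatorname{lev}(c,e)\}, \tag{2}$$
with equality if the two levels on the right differ.

By [4, Theorem 1 and Appendix], two inequivalent DOCA with updates in $\{-1,0,1\}$, started with counter $0$, are distinguished by a word of length polynomial in their size. This has the following consequence.

**Lemma 3.2.** *Let $c,d$ be moderate configurations, ordinary or limit. If $c\not\equiv d$, then $\operatorname{lev}(c,d)$ is moderate. If $d$ is ordinary and reachable from $c$, then it is reachable by a moderate word.*

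*Proof.* Expand updates and initial values into chains of unit ε-steps, and resets into ε-cycles of length $\Pi$. Store limit configurations in the control state. The resulting unary DOCA has moderate size, so [4] gives the first claim. For the second, let the automaton accept on a fresh end letter exactly when it is in configuration $d$, and compare it with the empty language. ∎

## 4 Working with Long Runs

We use directed multigraphs with few vertices and edges, and with moderate weights in $\mathbb Z$ or $\mathbb Z^2$. The coordinates are called $x$ and $y$. The *effect* of a path is its total weight, and its *support* is the subgraph it traverses. A *cycle* is a closed path, not necessarily simple. A path is *admissible* from a given vector if every coordinate stays strictly positive along it, endpoints included. It is *$x$-admissible* if this holds for $x$.

A *flat* word or path is an expression $u_1^{k_1}\cdots u_m^{k_m}$, with explicit factors $u_i$ and binary exponents $k_i$. It is *compact* if the expression has size $\mathrm{poly}(n)$.

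Fix a coordinate. We use three notions relative to it.

- A vertex is *rising* if it starts a simple cycle of positive effect whose prefixes all have nonnegative effect.
- A vertex is *falling* if it starts a simple cycle of effect $-\nu<0$ whose prefixes all have effect at least $-\nu$.
- A strongly connected graph is *mixed* if it has cycles of both positive and negative effect.

We write "$x$-rising", and so on, to specify the coordinate. A path is *monotone* if no strongly connected component (SCC) of its support is mixed in any coordinate.

Rotating a simple cycle to a point of minimal prefix effect shows that every positive cycle contains a rising vertex. Likewise, every negative cycle contains a falling vertex. This gives the following.

**Observation 4.1.** *If a path meets rising vertices at most at its start, or at most at its end, then its support has no positive cycle. The same holds for falling vertices and negative cycles.*

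**Lemma 4.2 (Lifting).** *In dimension one, let $\tau$ be a moderate path of effect $x'-x$ from a rising vertex to a falling vertex, where $x,x'>0$. Let $\alpha,\beta$ be the corresponding cycles, with effects $\mu$ and $-\nu$. For all $k$ above a moderate bound, $\alpha^{k\nu}\tau\beta^{k\mu}$ is admissible from $x$ and ends at $x'$.*

*Proof.* The first factor never goes below $x$, and the last never goes below $x'$. The middle factor is shifted up by $k\mu\nu$. ∎

The next two lemmas are proved in Appendix B.

**Lemma 4.3 (Flattening).** *Let $\pi$ be a moderate path.*

*(a) Some compact path has the same endpoints as $\pi$ and uses each edge equally often.*

*(b) If $\pi$ is monotone and admissible from some vector, then the path in (a) can be chosen admissible from that vector.*

*(c) In dimension one, if $\pi$ is admissible from $x$, then so is some compact path with the same endpoints and effect. Its edge counts can be chosen congruent to those of $\pi$ modulo $\Pi$.*

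**Lemma 4.4.**

*(a) Given $c$ and a flat word $w$, one can compute $c\cdot w$, and decide whether the run is plain, in polynomial time.*

*(b) If $c,d$ are moderate ordinary configurations and $d$ is reachable from $c$, then $d=c\cdot w$ for some compact word $w$.*

## 5 Refutations

In a derivation, a pair $(c,d)$ stands for the assertion $c\equiv d$. The order of its components is immaterial.

**Definition 5.1.** A *derivation* is a sequence of pairs, each of which is an assumption or follows from earlier pairs by one of these rules.

- **(Step)** From $(c,d)$ infer $(c\cdot w,d\cdot w)$, for a flat word $w$.
- **(Trans)** From $(c,d)$ and $(c,e)$ infer $(d,e)$.
- **(Limit)** From $(c,c+D)$, with $D>0$, infer $(c,\hat c)$, provided that a given flat word has a plain run from $c$ to $c+D$.
- **(Sub)** Fix earlier pairs $(s,s+g_s)$, with $g_s>0$, for some zero configurations $s$. A *descent* from $s$ to a zero configuration $s'$ is a flat word taking $s+g_s$ to $s'$ by a plain run followed by one unblocked update. Regard it as an edge from $s$ to $s'$ of weight $g_s$. Given a flat path of descents from $s$ to $s'$ of total weight $G<D$, infer $(s',s'+D-G)$ from $(s,s+D)$.

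The size of a derivation includes the words and paths it uses. A derivation is *short* if its size is $\mathrm{poly}(n)$. A *refutation* of a pair $P$ derives a pair of level $0$ from the single assumption $P$.

**Lemma 5.2 (Soundness).** *Derivations can be checked in polynomial time, and a pair with a refutation is inequivalent.*

*Proof.* Checking uses Lemma 4.4(a) and arithmetic. Clearly (Step) and (Trans) preserve equivalence.

For (Limit), the given word takes $c+iD$ to $c+(i+1)D$ for every $i\ge0$. So $c\equiv c+D$ implies $c+iD\equiv c+(i+1)D$ for all $i$. In particular, $c\equiv c+t\Pi D$ for all $t\ge0$, and (1) gives $c\equiv\hat c$.

For (Sub), consider one descent from $s$ to $s'$, and let $D>g_s$. From $s\equiv s+g_s$ and $s\equiv s+D$ we get $s+g_s\equiv s+D$. Reading the descent gives $s'\equiv s'+D-g_s$. The claim follows by induction along the path. ∎

Sections 6 and 7 establish the converse, with a size bound.

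**Theorem 5.3 (Completeness).** *Every inequivalent input pair, of ordinary or limit configurations, has a short refutation.*

One case is immediate from Lemma 4.4(b), applied with target $\top$.

**Observation 5.4.** *A moderate pair consisting of a live ordinary configuration and a dead configuration has a short refutation.*

**Goals.** Fix an input pair of finite level $\ell_0$. By Lemma 3.2, $\ell_0$ is moderate. A *goal* is a pair of level $\ell\le\ell_0$ whose ordinary components have counters at most $M(1+\ell_0-\ell)$.

The input pair is a goal, and following a shortest witness of a goal produces goals. A pair built from components of goals, or from their limit configurations, is also a goal if its level does not exceed the levels of those goals. All counters in goals are at most $C=M(1+\ell_0)$. This single bound lets us iterate our lemmas without increasing their polynomials.

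## 6 Joint Runs That Avoid Zero

A *segment* is a sequence of goals with positive components, obtained by following a shortest witness of the first goal for some number of steps. Its length is at most $\ell_0$. Its pairs are distinct, since their levels differ.

A segment is *compressible* if a compact word takes its first pair to its last. It *escapes* if a short derivation, with pairs of the segment as assumptions, yields one of the following:

- a pair of level $0$;
- a pair $(c,\hat c)$, where $c$ is a component of a pair of the segment.

**Theorem 6.1.** *Every segment is compressible or escapes.*

> Throughout this section, $\pi$ is a segment that does not escape. We choose the polynomial in "escapes" large enough for the derivations constructed below. Neither their sizes nor the sizes of our compact words depend on that choice.

Each pair of $\pi$ has a live component, since its level is finite. By Observation 5.4, both components are then live.

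The *product graph* has vertex set $Q\times Q$. If the rules for $(p,a)$ and $(q,a)$ are updates $(p',z)$ and $(q',z')$, it has an $a$-labelled edge from $(p,q)$ to $(p',q')$ of weight $(z,z')$. We view $\pi$ as an admissible path in this graph, with left counter $x$ and right counter $y$. We also use *refinements* of the product graph. In these, each vertex $v$ is labelled by a pair of states $(p_v,q_v)$, and edges are copies of edges of the product graph.

### 6.1 Free Points

Let $\rho$ be a part of $\pi$ whose support $S$, in the product graph or a refinement, is strongly connected and $x$-mixed. Suppose that $\rho$ starts at vertex $v_0$ with left counter $x_0$. Call $(v,x)$ *free* if $S$ contains

- a moderate path from $v_0$ to $v$ with $x$-effect $x-x_0$, not necessarily admissible, and
- a moderate $x$-admissible path from $(v,x)$ to an $x$-rising vertex of $S$.

**Lemma 6.2.** *Let $(v,x)$ and $(v,x')$ be free.*

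*(a) No compact word takes a pair of $\pi$ to $((p_v,x),\bot)$.*

*(b) If compact words take pairs of $\pi$ to $((p_v,x),d)$ and to $((p_v,x'),d)$, for the same $d$, then $x=x'$.*

*Proof.* Only the $x$-coordinate matters here.

We first show that every moderate path in $S$ has a moderate return path of opposite effect. At its initial vertex there are moderate cycles $\kappa_+,\kappa_-$ of effects $\mu>0$ and $-\nu<0$: travel to a simple cycle of the required sign, repeat it often enough, and return. Complete the given path to a moderate cycle $\kappa$, of effect $z$. If $z\ge0$, then $\kappa^\nu\kappa_-^{z}$ has effect zero. Otherwise $\kappa^\mu\kappa_+^{-z}$ does. Both cycles begin with the given path.

Since $S$ is its support, $\rho$ visits a falling vertex of $S$. Let $c$ be the left component at that visit. Consider a free point $(u,m)$ with $u$ rising. By returning to $(v_0,x_0)$ and then following $\rho$, we obtain a path from $(u,m)$ to that visit. Lemmas 4.2 and 4.3(c) turn it into a compact word with a plain run from $(p_u,m)$ to $c$.

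Every free point can reach such a point $(u,m)$, and $c$ is live. Hence $(p_v,x)$ is live, and Observation 5.4 proves (a).

For (b), suppose that $D=x'-x>0$. Rules (Step) and (Trans) derive $((p_v,x),(p_v,x'))$. Take an admissible path from $(v,x)$ to $(u,m)$, with $u$ rising. The same path takes $(v,x')$ to $(u,m+D)$. Both endpoints are free, so the return property gives a moderate cycle at $u$ of effect $D$. By first repeating the rising cycle, we may assume that $m$ is large enough for this cycle to be admissible.

Put $e=(p_u,m)$, and flatten these paths using Lemma 4.3(c). Then (Step) derives $(e,e+D)$, and (Limit) derives $(e,\hat e)$. The plain run from $e$ to $c$ gives $(c,\hat c)$. Thus $\pi$ escapes, a contradiction. ∎

The definition and the lemma have symmetric versions for $y$. The next two subsections prove the following statement.

**Lemma 6.3.** *Let $\rho$ be a part of $\pi$ whose support $S$ in the product graph is strongly connected and $x$-mixed. Let $\rho'$ be its prefix ending at the last visit to an $x$-rising vertex of $S$. Then $\rho'$ is compressible.*

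Let $N$ be the number of vertices of $S$. For each vertex $v$ of $\rho'$, take its visit on $\rho'$ with least $x$, and continue to the first $x$-rising vertex. By Observation 4.1, the support of this path has no $x$-positive cycle. Erasing cycles therefore preserves $x$-admissibility and leaves a simple path $\sigma_v$. Let $\alpha_v$ be a cycle witnessing that the last vertex of $\sigma_v$ is rising.

We call $\sigma_v\alpha_v\alpha_v\cdots$ the *lasso* of $v$. It is $x$-admissible from every pair of $\rho'$ at $v$, and each moderate prefix leads to a free point. We distinguish two cases according to what lassos do to $y$.

### 6.2 The Unbounded Case

Suppose that, from some pair of $\rho'$, the whole lasso is admissible. Let $R$ be the pair reached after $\sigma_v$, and let $u$ be its vertex. Write $\alpha=\alpha_v$, with effect $(\mu,\nu)$. Then $\mu>0$ and $\nu\ge0$. In fact $\nu>0$, since otherwise $R$ and $R\cdot\alpha$ contradict Lemma 6.2(b).

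Let $\gamma$ be a cycle of $S$ at $u$, of length at most $3N$ and effect $(\mu',\nu')$. For a sufficiently large moderate $k$, both
$$\alpha^k\gamma^{\nu}\qquad\text{and}\qquad\alpha^{k+\nu'}$$
are admissible from $R$. Their $y$-effects are equal. By Lemma 6.2(b), so are their $x$-effects, which means that $\nu\mu'=\nu'\mu$.

The effect of any simple cycle of $S$ is the difference of the effects of two such cycles $\gamma$. So all cycles of $S$ have effects parallel to $(\mu,\nu)$. Consequently, along any path in $S$ from the first pair of $\rho$, the quantity $\nu x-\mu y$ depends only on the current vertex $w$. Call it $\lambda_w$.

Both counters are positive exactly when
$$x>\theta_w:=\max\{0,\lfloor\lambda_w/\nu\rfloor\}.$$
We may therefore use $x-\theta_w$ as a single counter, adjusting the edge weights accordingly. Lemma 4.3(c) gives a compact admissible path with the same final vertex and final $x$ as $\rho'$, and hence the same final $y$. This proves Lemma 6.3 in this case.

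### 6.3 The Bounded Case

Now suppose that, from every pair of $\rho'$, the lasso eventually makes $y\le0$. This can happen even for equivalent automata. For example, $\{a^mb:m\ge k\}$ can be recognised by counting up and subtracting $k$ on $b$, or by counting down from $k$.

**Tracks.** The first moment with $y\le0$ occurs after a moderate number of steps. By Lemma 6.2(a), we have $y=0$ at that moment. The *track* of a pair of $\rho'$ consists of its vertex $v$ and the position, within $\sigma_v\alpha_v$, of the edge on which this happens. There are at most $2N^2$ tracks. We identify the pairs of a track with their counter vectors.

Let $R\ne R'$ have the same track, and let $(\mu,\nu)$ be the effect of $\alpha_v$. Suppose that their lassos complete $k$ and $k'$ rounds of $\alpha_v$ before the final edge. The two runs end with the same right component. By Lemma 6.2(b), they also end with the same left component, so
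$$R+k(\mu,\nu)=R'+k'(\mu,\nu).$$
Thus $k\ne k'$. One of the runs therefore completes a round with $y>0$ and reaches zero later, which forces $\nu<0$. Since $\mu>0$, **every track with at least two pairs lies on a unique line of negative slope.**

View $\rho'$ as a path in the refinement whose vertices are tracks. This graph has an edge $(t,a,t')$ whenever an $a$-step of $\rho'$ goes from track $t$ to track $t'$. It has few edges, so there are few steps whose edge is used only once. Cut $\rho'$ at these steps. Then cut each remaining part at the edges between SCCs of its support. It suffices to compress one resulting piece $\eta$, with strongly connected support $T$.

Every edge of $T$ is used by $\rho'$ from two distinct pairs. Translation by its weight therefore maps the line of its source onto the line of its target. So any path in $T$ from a pair of $\eta$ stays on these lines, whether or not it is admissible. In particular, the two coordinates of a cycle's effect have opposite signs or are both zero.

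If $T$ is not mixed, Lemma 4.3(b) compresses $\eta$. Otherwise $T$ is mixed in both coordinates. Consider the last visits of $\eta$ to an $x$-rising vertex of $T$ and to a $y$-rising vertex of $T$. Let $\eta'$ be the prefix ending at the earlier of the two. The rest of $\eta$ is monotone, by Observation 4.1 and the opposite signs. It remains to compress $\eta'$. With respect to $\eta$ and $T$, every pair of $\eta'$ is free in both coordinates.

**Claim 6.4 (No overshooting).** *Let a compact path in the support of $\eta'$ start at a pair of $\eta'$ and be admissible except at its last point. Then a coordinate of that point is exactly zero.*

*Proof.* Let the last point be $(x',y')$, at track $t$. The last edge is also used by $\eta'$, where it leads to some $(x,y)$. Both points lie on the line of $t$, so $x'\ge x$ or $y'\ge y$. By symmetry, assume $x'\ge x$.

The point $(t,x')$ is connected to the start of $\eta$ by a moderate path. Every $x$-admissible path from $(t,x)$ is also $x$-admissible from $(t,x')$. So $(t,x')$ is free, and Lemma 6.2(a) excludes $y'<0$. Since $x'>0$ and the path is not admissible, $y'=0$. ∎

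**Colours.** Let $T$ have $N'$ vertices. Call a track *two-way* if the support of $\eta'$ contains cycles $\gamma_+,\gamma_-$ at that track, of length at most $3N'$, with positive and negative $x$-effect respectively. Fix these cycles for each two-way track.

Every mixed strongly connected subgraph of this support contains a two-way track. To see this, choose a positive simple cycle at a vertex $u$ and a negative simple cycle at a vertex $u'$. Let $\kappa$ be a cycle of length at most $2N'$ through both vertices. If $\kappa$ has negative $x$-effect, then $u$ is two-way. Otherwise, inserting the positive cycle into $\kappa$ shows that $u'$ is two-way.

Let $R$ be a pair of $\eta'$ on a two-way track. Iterating $\gamma_+$ from $R$ decreases $y$, so admissibility fails after a moderate number of rounds. By Claim 6.4, some coordinate is zero at the first failure. Record this coordinate and the position in $\gamma_+$. Do the same for $\gamma_-$. These data, together with the track, form the *colour* of $R$. There are few colours.

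Suppose that distinct pairs $R=(x,y)$ and $R'=(x',y')$ have the same colour. They lie on one line, so $x\ne x'$. Their $\gamma_+$-runs end on a common line, with the same coordinate equal to zero. Hence these runs end at the same point. If they complete $k$ and $k'$ admissible rounds, then
$$R+k\operatorname{eff}(\gamma_+)=R'+k'\operatorname{eff}(\gamma_+).$$
If $x<x'$, then $k>k'$, and $\gamma_+^{k-k'}$ is an admissible path from $R$ to $R'$. If $x>x'$, the same argument applies to $\gamma_-$. In both cases a compact word takes $R$ to $R'$.

Now traverse $\eta'$. On meeting a coloured pair, jump to the last pair of that colour and take the next step, if there is one. Each colour is handled at most once. Apart from single steps, what remains is a collection of few stretches that avoid two-way tracks. These are monotone, so Lemma 4.3(b) compresses them. This completes the proof of Lemma 6.3. ∎

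### 6.4 From Components to Segments

*Proof of Theorem 6.1.* Cut $\pi$ at the few edges between SCCs of its support. Each resulting piece has strongly connected support. Apply Lemma 6.3 to the $x$-mixed pieces. By Observation 4.1, the support of each leftover suffix has no $x$-positive cycle.

We are left with few parts whose supports have no $x$-mixed SCC, and this property passes to subpaths. Repeat the procedure on each part with $y$ in place of $x$. The few parts still left are monotone, and Lemma 4.3(b) compresses them. Concatenating all the words compresses $\pi$. ∎

## 7 Combining Visits to Zero

A shortest witness may consist of exponentially many segments. We now show that a refutation needs only few of them.

### 7.1 Reaching Parallel Goals

**Lemma 7.1.** *From any goal, a short derivation yields a pair of level $0$, or a goal of smaller level with a zero component.*

*Proof.* Assume that the level is positive. Read the first letter of a shortest witness, obtaining a goal $R$. If $R$ has a zero component, we are done. Otherwise, follow a shortest witness of $R$ until just before a zero component appears. This must happen, because $\top$ is a zero configuration. It suffices to derive the last pair of this plain joint run and read one more letter.

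Suppose first that $R$ has a limit component. Apply Lemma 4.3(c) in the product graph to the ordinary coordinate, or Lemma 4.3(a) if there is none. Edge counts are preserved modulo $\Pi$, so the compact word also has the right effect on limit components.

Otherwise the run is a segment. Let $B$ be the bound on the size of compact words in Theorem 6.1. If the last pair is reachable from $R$ by a flat word of size at most $B$, we are done. If not, take the shortest prefix of the segment whose last pair is not reachable in this way. By Theorem 6.1, this prefix escapes. By minimality, each of its pairs is reachable from $R$ by a flat word of size at most $B$ followed by at most one letter. So the few assumptions of the escape have short derivations from $R$.

The escape yields a pair of level $0$, or a pair $(c,\hat c)$ with $(c,d)$ on the prefix. In the latter case, (Trans) also gives $(\hat c,d)$. By (2), one of $(c,\hat c)$ and $(\hat c,d)$ has level at most $\operatorname{lev}(c,d)$. It is a goal with a limit component and no zero component, so the first case applies to it. ∎

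A pair is *parallel* if its components have the same state and are both ordinary or both limit. A *zero goal* is a goal with two zero components. A *gap goal* is a goal $(s,s+D)$ with $s$ a zero configuration and $D>0$.

**Lemma 7.2.** *From a parallel goal without zero components, a short derivation yields a pair of level $0$, or a zero or gap goal of smaller level. A gap goal $(s,s+D)$ arises only from a goal $(c,c+D)$, by a compact word that takes $c$ to $s$ through a plain run and one unblocked update.*

*Proof.* Follow a shortest witness up to its first non-plain step. Both components use the same rules throughout. Compress the plain part by applying Lemma 4.3(c) to the smaller counter, or Lemma 4.3(a) for limit configurations.

If the last step is a reset, we obtain a zero goal. If it takes the smaller counter exactly to zero, we obtain a gap goal as described. Otherwise the update is blocked on the smaller counter. The resulting pair contains $\bot$ and has finite level, so Observation 5.4 applies. ∎

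**Lemma 7.3.** *From any goal, a short derivation yields a pair of level $0$, or a zero or gap goal of smaller level.*

*Proof.* Apply Lemma 7.1 successively $2|Q|^2+1$ times, stopping if level $0$ is reached. Two of the resulting goals have the form $(s,e)$ and $(s,e')$, where $s$ is a zero configuration and $(e,e')$ is parallel. Their levels differ. By (Trans) and (2), we derive the goal $(e,e')$, which has the smaller of the two levels. If it has a zero component, it is a gap goal. Otherwise apply Lemma 7.2. ∎

### 7.2 A Euclidean Algorithm on Gaps

*Proof of Theorem 5.3.* We construct a possibly long refutation and then shorten it.

We maintain a *current* goal, which is a zero or gap goal. For some zero configurations $s$, we also keep a *record*: a derived goal $(s,s+g_s)$ whose level exceeds that of the current goal. Initially there are no records, and Lemma 7.3 supplies the current goal. Until a pair of level $0$ appears, we make the following moves.

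- **Restart.** Suppose that the current goal is a zero goal, or a gap goal $(s,s+D)$ such that $s$ has no record. In the second case, make it the record of $s$. Apply Lemma 7.3 to obtain the next goal.
- **Subtraction or swap.** Suppose that the current goal is $(s,s+D)$ and $s$ has the record $(s,s+g)$. Their levels differ, so $D\ne g$. By (Trans) and (2), we derive the parallel goal $(s+g,s+D)$ at the current level. Apply Lemma 7.2 to obtain the next goal. If $D>g$, the move is a *subtraction*, and the records are unchanged. If $D<g$, it is a *swap*, and $(s,s+D)$ becomes the record of $s$.

Every move strictly lowers the current level. So the condition on records is maintained, and the process ends with a refutation.

There are at most $|Q|^2+|Q|$ restarts, because no zero goal repeats and each $s$ receives its first record once. A move that does not produce a gap goal is followed by a restart or by termination, so such moves are also few.

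Between consecutive restarts, the set of configurations with a record is fixed. While the current goal has gap $D$, put
$$\Phi=D\prod_s g_s^2,\qquad\text{so that}\qquad 1\le\Phi\le C^{2|Q|+1}.$$
If a subtraction or swap produces a gap goal, then its gap is $|D-g|$ by Lemma 7.2. A subtraction therefore decreases $\Phi$. A swap multiplies $\Phi$ by
$$\frac{(g-D)D^2}{Dg^2}=\frac{D(g-D)}{g^2}\le\frac14 .$$
Thus there are $O(|Q|\log C)$ swaps between consecutive restarts.

The remaining moves are subtractions that produce gap goals. They form few consecutive blocks. Within a block the records are fixed, and by Lemma 7.2 each move follows a compact descent. Keep one such descent for each ordered pair of zero configurations that occurs. The block is then a path of length at most $C$ in a graph with at most $|Q|^2$ edges.

Lemma 4.3(a) gives a compact path with the same endpoints and weight. So a single application of (Sub) derives the last goal of the block from the first. The intermediate goals are never used again and can be omitted. The resulting refutation is short. ∎

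### 7.3 The Complexity of Equivalence and Regularity

**Theorem 7.4.** *Equivalence is coNP-complete.*

*Proof.* By Lemma 3.1, Lemma 5.2, and Theorem 5.3, inequivalence is in NP.

For hardness, take a subset sum instance with positive integers $z_1,\dots,z_m$ and target $t\ge1$. Use accepting states $q_0,\dots,q_m$. From $q_{i-1}$ to $q_i$, let the letter $0$ have update $0$ and the letter $1$ have update $-z_i$, regardless of the zero test. Then $(q_0,x)$ accepts the words of length at most $m$ whose selected numbers sum to at most $x$. Hence $(q_0,t)\not\equiv(q_0,t-1)$ exactly when some subset sums to $t$. ∎

The lower bound uses neither cycles, nor zero tests, nor ε-transitions.

**Theorem 7.5.** *Regularity is coNP-complete.*

*Proof.* Let $K=(|Q|+1)M$. We claim that $L(c_0)$ is nonregular if and only if $c_0$ reaches a configuration $e$ with counter in $(K,K+M]$ and $e\not\equiv\hat e$. Given the claim, nonregularity is in NP: guess $e$, a compact word reaching it (Lemma 4.4), and a short refutation of $(e,\hat e)$.

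Suppose that $L(c_0)$ is nonregular. There are finitely many limit configurations, so some reachable $e'$ with counter above $K$ satisfies $e'\not\equiv\hat{e}'$. On a run to $e'$, let $e$ be the configuration just after the last one with counter at most $K$. The run from $e$ to $e'$ is plain, so $e\not\equiv\hat e$.

Conversely, take such an $e$. The final plain part of a run to $e$ rises from at most $M$ to above $K$. Two of its successive record highs share a state, so it contains a cycle $\alpha$ of effect $\mu>0$ as a factor.

Now consider a shortest witness for $(e,\hat e)$. Its first non-plain step is not a reset, since a reset would merge the two runs. So this step is taken from a counter value at most $M$. The preceding plain part therefore contains a cycle $\beta$ of effect $-\nu<0$ as a factor.

Inserting $k\nu\Pi$ copies of $\alpha$ shows that $e_k=e+k\mu\nu\Pi$ is reachable. Inserting $k\mu\Pi$ copies of $\beta$ into the witness shows that $e_k\not\equiv\hat e$. By (1), the finite levels $\operatorname{lev}(e_k,\hat e)$ tend to infinity. So the configurations $e_k$ accept infinitely many different languages, and $L(c_0)$ is nonregular.

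For hardness, make the states in the subset sum automaton nonaccepting. From $(q_m,0)$, let a fresh letter lead to a DOCA for $\{a^kb^k:k\ge1\}$. The language of $(q_0,t)$ is nonregular if the instance has a solution, and empty otherwise. ∎

Appendix C extracts a compressed witness from a short refutation, which completes the proof of Theorem 1.1.

## 8 Conclusions

With binary updates, equivalence and regularity of deterministic one-counter automata have the same complexity as emptiness. Two such automata can jointly perform hard computations, but a refutation never needs to follow one in full.

Our argument uses the fact that a positive counter value never triggers a special rule. Disequality tests $x\ne k$, as in [2, 6], remove this property, and our proof does not cover equivalence in their presence. We also leave open whether a flat witness of polynomial size always exists: the witnesses constructed here have powers nested to depth two.

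## A Details for Section 3

*Proof of Lemma 3.1.* For $a\in\Sigma$, let $f_a(c)$ be the configuration obtained from $c$ by following ε-steps and then one $a$-step. If this is impossible, put $f_a(c)=\bot$. Let $f_\dashv(c)$ be $\top$ if the ε-run from $c$, including $c$ itself, visits $F$, and $\bot$ otherwise. All these maps fix $\bot$. Then $w\in L(c)$ exactly when applying them along $w{\dashv}$ takes $c$ to $\top$.

Fix $a\in\Sigma\cup\{\dashv\}$. Call a state *terminal* if it has no ε-rule for a positive counter, or if $a={\dashv}$ and the state is in $F$. The positive ε-rules of the other states form a graph of out-degree at most one. Mark one state on each cycle of this graph, as follows.

- If the cycle has nonnegative effect, mark a state from which all prefixes have nonnegative effect. From this state with a positive counter, the ε-run diverges and $f_a$ gives $\bot$.
- If the cycle has effect $-P<0$, mark a state from which all prefixes have effect at least $-P$. From a counter $x>P$, one round leads through positive values to $x-P$. From $x\in[1,P]$, the run reaches zero or blocks within one round. So the first zero configuration reached, or the fact that the run blocks, depends only on $x\bmod P$. It is computable in polynomial time.

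Thus a marked state can be treated by a reset. Let $\Pi$ be the product of all the numbers $P$.

From a positive configuration, within $|Q|-1$ ε-steps the run reaches a terminal state, a marked state, or counter zero, or it blocks. We can therefore compute each $f_a(q,0)$ in polynomial time by jumping from one zero configuration to the next. A repetition means divergence.

On reading $a$, the normal automaton stores $a$ in its control state and starts counting the letters $\#$. On each $\#$, it performs one of the following operations:

- an original ε-update or $a$-update;
- the reset at a marked state;
- a reset recording acceptance, if $a={\dashv}$ and the state is in $F$;
- at counter zero, a jump to the precomputed value of $f_a$.

At most $|Q|+1$ operations suffice to compute $f_a$. The automaton then idles until the block ends, and at that point enters $\top$ if acceptance was recorded. Failed computations and malformed inputs lead to $\bot$. ∎

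## B Details for Section 4

*Proof of Lemma 4.3.* (a) Cut $\pi$ at the first visit to each vertex, and erase the cycles within each piece. The resulting path $\pi_0$ has polynomial length and visits every vertex of $\pi$. The erased edges form a circulation. Repeatedly subtract from this circulation the largest possible multiple of a simple cycle in its support. Each subtraction removes an edge from the support, so few cycles suffice. Insert their powers into $\pi_0$.

(b) Cut $\pi$ at the first and last visit to each vertex, and apply (a) to every piece. Before the first visit to a vertex $v$, exactly one edge enters $v$ and none leaves it, unless $v$ is the initial vertex. The symmetric statement holds after the last visit. So the first and last visits to $v$ have the same counter vectors in the new path as in $\pi$.

Between two visits to $v$, the new path follows a cycle in an SCC of the support, and this SCC is not mixed. Hence each coordinate changes monotonically over the visits to $v$. It stays between its first and last values, both of which are positive.

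(c) If $\pi$ has no rising vertex, apply (b). Otherwise cut it at its first rising vertex. The prefix is monotone by Observation 4.1. If the remainder has no falling vertex, it is monotone too, and (b) applies to both parts.

Otherwise cut again at the last falling vertex. The suffix is monotone, so (b) applies to the prefix and the suffix. Apply (a) to the middle part, and then Lemma 4.2 with $k$ a multiple of $\Pi$. ∎

*Proof of Lemma 4.4.* (a) It suffices to treat one power $u^k$. Add the position in $u$ to the control state. This gives a machine without input, with $m=|Q||u|$ control states.

While steps are plain, the sequence of rules does not depend on the counter. Within $m$ steps, this sequence reaches a reset or enters a cycle. Integer division therefore gives the time of the first non-plain step, if there is one, and the configuration at any earlier time. So we can jump from one zero configuration to the next in polynomial time. The machine has only $m$ zero configurations. When one repeats, we reduce the remaining time modulo the period of the repetition.

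(b) By Lemma 3.2, there is a moderate run from $c$ to $d$. We may assume that it repeats no zero configuration. It then consists of few plain parts and few other steps. Apply Lemma 4.3(c) to each plain part. ∎

## C Details for Section 7

**Corollary C.1.** *Every inequivalent input pair has a witness with a polynomial-size expression in which powers are nested to depth at most two.*

*Proof.* Traverse a short refutation backwards, starting with the empty witness for its final pair. We show that a witness $u$ for the conclusion of a rule yields a witness $u'u$ for one of its premises.

- For (Step), let $u'$ be the word used by the rule.
- For (Trans), let $u'$ be empty.
- For (Limit) with word $w$, put $t=M|u|+1$. By (1), $u$ distinguishes $c$ from $c+t\Pi D$. So it distinguishes $c+iD$ from $c+(i+1)D$ for some $i<t\Pi$. Take $u'=w^i$.
- For (Sub), follow the path of descents backwards. Prepending one descent gives a witness for a pair $(s+g_s,s+D')$. This word is a witness for $(s,s+g_s)$ or for $(s,s+D')$. Stop in the first case, and continue in the second. So $u'$ is obtained from a suffix of the flat path by substituting flat words for its edges.

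Each rule application is visited at most once. Each visit increases the logarithm of the witness length by at most a fixed polynomial in $n$. Hence all exponents have polynomially many bits, and the final expression has polynomial size. Erasing $\#$ and $\dashv$ from it gives a witness for the original DOCA. ∎
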